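\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
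\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{Totally Real Varieties of Sums of Powers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove a total reality theorem for Waring decompositions of ternary forms. In every degree $d\geq 5$ we give an open convex cone of real forms, defined by the definiteness of four catalecticants, on which the real rank, the complex rank and the border rank all equal the generic rank. If $3\nmid d$, every form in the cone has exactly the generic number of minimal complex decompositions, and all of them are real. This extends Gaussian quadrature to two variables and is an analogue for secant varieties of the Shapiro--Shapiro conjecture. It also gives explicit ternary forms of maximal border rank.
\end{abstract}

\section{Introduction}
Let $f$ be a form of degree $d$ in $x_1,x_2,x_3$. A \emph{Waring decomposition} of length $r$ is an expression
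$$f=\lambda_1\ell_1^d+\dots+\lambda_r\ell_r^d$$
with linear forms $\ell_i$, regarded as an unordered collection of summands. We call it \emph{real} if each summand is real. The least length over a field $K$ is the rank $\rk_K(f)$. The closure of the set of forms of complex rank at most $s$ is denoted by $\sigma_s$, and the least $s$ with $f\in\sigma_s$ is the \emph{border rank}. Put $N_d=\binom{d+2}{2}$. By the Alexander--Hirschowitz theorem \cite{AH}, for $d\geq5$ we have $\dim\sigma_s=\min(3s,N_d)$. Hence the generic rank is
$$r=\lceil N_d/3\rceil .$$

The decompositions of this length give rise to the variety of sums of powers ${\rm VSP}(f)$, and the real ones form its subset ${\rm SSP}(f)$. If $3\nmid d$, then $N_d=3r$ and ${\rm VSP}(f)$ is finite for general $f$. It has $1$, $5$ and $16$ points for $d=5,7,8$; see \cite{DS, RS}. We are concerned with the following questions.
\begin{enumerate}
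\itemsep0em
\item Can one read off from the coefficients of $f$ that $\rk_\RR(f)=\rk_\CC(f)=r$?
\item Can all points of ${\rm VSP}(f)$ belong to ${\rm SSP}(f)$?
\end{enumerate}

Micha{\l}ek and Moon \cite{MM} ask when the real and the complex rank agree, and how the set of decompositions depends on the field. They treat quadrics, quaternary cubics and quaternary quartics. For ternary forms the closest work is that of Micha{\l}ek, Moon, Sturmfels and Ventura \cite{MMSV}, which builds on \cite{BBO} and reaches degree eight. They determine the real rank boundary for quintics. They also show that for $d=2,4,6,8$ and general $f$ with definite middle catalecticant, ${\rm SSP}(f)$ is dense in the real locus of ${\rm VSP}(f)$ \cite[Proposition 1.3]{MMSV}. That argument needs a catalecticant whose size is the generic rank. In high degree there is none: the size is about $d^2/8$, while $r$ is about $d^2/6$.

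For binary forms of odd degree the first question has a classical answer. If the Hankel matrix is definite, then Gaussian quadrature provides a real decomposition of minimal length. To state the ternary version, write
$$f=\sum_{i+j+l=d}\frac{d!}{i!\,j!\,l!}\,m_{ij}\,x_1^ix_2^jx_3^l$$
and regard $f$ as the linear functional $x^iy^j\mapsto m_{ij}$ on polynomials in $x,y$ of degree at most $d$.

\begin{definition}[The cone $\cK_d$]\label{def:cone}
A real form $f$ of degree $d$ belongs to $\cK_d$ if the four quadratic forms
$$g\mapsto f(g^2),\qquad g\mapsto f(xg^2),\qquad g\mapsto f(yg^2),\qquad g\mapsto -f(xyg^2)$$
are positive definite. In each of them $g$ ranges over the real polynomials for which the argument of $f$ has degree at most $d$.
\end{definition}

This is an open convex cone. It is nonempty by Example \ref{ex:explicit}. Our main result is the following.

\begin{theorem}\label{th:main}
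Let $d\geq5$, $r=\lceil N_d/3\rceil$ and $f\in\cK_d$.
\begin{enumerate}
\itemsep0em
\item The real rank, the complex rank and the border rank of $f$ are all equal to $r$.
\item If $3\nmid d$, then $f$ has exactly as many complex decompositions of length $r$ as a general form of degree $d$, and all of them are real. Thus ${\rm VSP}(f)={\rm SSP}(f)$.
\item If $3\mid d$ and $f$ is general in $\cK_d$, then $f$ has finitely many complex decompositions of length $r$ with $\ell_1=x_1$. There is at least one, and all of them are real.
\end{enumerate}
\end{theorem}

Statements 1 and 2 hold for \emph{every} form in the cone. The number $\nu_d$ of decompositions in statements 2 and 3 is a sum of products of binomial coefficients, given in Definition \ref{def:nu}. For $d=5,\dots,10$ it equals $1,2,5,16,77,320$.

The minus sign in Definition \ref{def:cone} is what makes the proof work. The sizes of the four quadratic forms add up to $N_d$. At a real point at most three of the four numbers $\lambda,\lambda x,\lambda y,-\lambda xy$ are positive. So a real decomposition of length $s$ satisfies $3s\geq N_d$, which is exactly the inequality given by counting parameters. A real decomposition of minimal length therefore has no room to degenerate. The sign pattern is familiar from the standard example of a semiordering that is not an ordering \cite{PD}.

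Our strategy is that of Levinson and Purbhoo \cite{LP} in their proof of the Shapiro--Shapiro conjecture, first established in \cite{MTV}. We find an orientation for which the topological degree of a real map equals its complex degree. In Section \ref{sec:limits} we describe limits of apolar schemes, combining the methods of Reider \cite{Reider} and Langton \cite{Langton}. In Section \ref{sec:complex} we bound the complex degree by letting points move to a line, as in the Horace method \cite{AH}. In Section \ref{sec:real} we compute the topological degree. The toric degeneration used there is of the kind applied to dimensions of secant varieties in \cite{CDM, Draisma}. In Section \ref{sec:boundary} we pass from general forms to all forms in $\cK_d$. The Appendix lists the numbers needed to evaluate $\nu_d$.

\section{Limits of Apolar Schemes}\label{sec:limits}

Let $S=K[x,y,z]$, where $K$ is $\RR$ or $\CC$. After homogenizing with $z$, a form of degree $d$ is a functional on $S_d$, and a $d$-th power is the evaluation $\ev_p$ at a point. We write $(x,y)$ for the point $(x:y:1)$, and $L$ for the line $y=0$. For $h\in S$ we put $(h\circ f)(g)=f(hg)$. The length of a finite scheme $Z\subset\PP^2$ is denoted by $|Z|$. We say that $Z$ is \emph{apolar} to $f$ if $f$ vanishes on $H^0(\cI_Z(d))$, and that it is \emph{independent} in degree $d$ if $H^1(\cI_Z(d))=0$. ``General'' means outside a proper algebraic subset.

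Apolarity need not pass to the limit, because summands may become large and cancel. We show that this forces $f$ to be special.

\begin{definition}[Degenerate forms]\label{def:degenerate}
A form $f$ of degree $d$ is \emph{$m$-degenerate} over $K$ if there are an integer $e$ with $1\leq e<(d+3)/2$, a nonzero $C\in S_e$ and a finite scheme $Y\subset\PP^2_K$, possibly empty, such that
$$|Y|\leq m-e(d+3-e)\qquad\text{and}\qquad f\bigl(C^2\cdot H^0(\cI_Y(d-2e))\bigr)=0 .$$
\end{definition}

In this range of $e$, with the convention $N_{-1}=N_{-2}=0$, we have
\begin{equation}\label{eq:N}
N_d-N_{d-2e}=e(2d+3-2e).
\end{equation}

\begin{lemma}\label{lem:dimension}
The complex $m$-degenerate forms lie in a variety of dimension at most $3m-(d+3)$.
\end{lemma}
\begin{proof}
The curve $C$ depends on $e(e+3)/2$ parameters and $Y$ on $2|Y|$. Once they are fixed, $f$ lies in a linear space of dimension at most $N_d-N_{d-2e}+|Y|$. By (\ref{eq:N}) the total is at most $3m-e(2d+9-3e)/2$. The subtracted term is concave in $e$, and it equals $d+3$ both for $e=1$ and for $e=2(d+3)/3$.
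\end{proof}

We will use Bogomolov's inequality: in characteristic zero, a slope semistable torsion-free sheaf of rank two on $\PP^2$ satisfies $c_1^2\leq4c_2$ \cite[Theorem 3.4.1]{HL}. This applies over $\RR$ as well, since the maximal destabilizing subsheaf is unique and so is defined over the ground field.

\begin{proposition}\label{prop:limit}
Suppose that $4m<(d+3)^2$. Let $f_t$ be a form of degree $d$ over $K[[t]]$. Let $\mathcal Z\subset\PP^2_{K[[t]]}$ be a flat family of schemes of length $m$ whose generic fiber is apolar to $f_t$. Then the special fiber $Z_0$ is independent and apolar to $f_0$, or else $f_0$ is $m$-degenerate over $K$.
\end{proposition}
\begin{proof}
Put $D=d+3$ and $s(e)=e(D-e/2)$. The function $s$ is subadditive on nonnegative integers. Call a coherent sheaf $E$ on $\PP^2_K$ \emph{admissible} if $\ch(E)=(1,0,-m)$ and its torsion subsheaf $T$ satisfies
$$e:=c_1(T)<D/2,\qquad -\ch_2(T')\geq s(c_1(T'))\quad\text{for all subsheaves }T'\subset T.$$
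In that case $T$ has no nonzero subsheaf of finite length. Moreover $E/T\cong\cI_Y(-e)$ with
\begin{equation}\label{eq:Y}
|Y|=m+e^2/2+\ch_2(T)\leq m-e(D-e).
\end{equation}

\emph{Step 1.} Let $E$ be admissible and let $\varphi\neq0$ be the class of an extension
$$0\to\cO(-D)\to V\to E\to0.$$
We construct a torsion quotient $G$ of $E$ from which $\varphi$ is pulled back.

The torsion subsheaf $T_1$ of $V$ embeds in $T$. Put $e_1=c_1(T_1)$ and $\bar V=V/T_1$. Then
$$c_1(\bar V)=-(D+e_1),\qquad c_2(\bar V)=m+De_1+e_1^2/2+\ch_2(T_1)\leq m+e_1^2 .$$
Hence $c_1^2-4c_2\geq D^2-4m+e_1(2D-3e_1)>0$. By Bogomolov's inequality there is a saturated subsheaf $M\subset\bar V$ of rank one with $c_1(M)=-e'$ and $2e'<D+e_1$. As $M$ and $\bar V/M$ are torsion-free of rank one, $c_2(\bar V)\geq e'(D+e_1-e')$. If $e'\geq D/2$, the right hand side would be at least $D^2/4+De_1/2>m+e_1^2$. So $e'<D/2$.

The map $\cO(-D)\to\bar V/M$ is nonzero. Otherwise $\bar V/M$ would equal $E/T$, giving $e'=D+e_1-e>D/2$. Let $G$ be its cokernel. This is a torsion quotient of $E$ with $c_1(G)=e'-e_1$, and $\varphi$ is the pullback of
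$$0\to\cO(-D)\to\bar V/M\to G\to0.$$
If $G'\subset G$ and $c_1(G')=g$, the preimage of $G'$ in $\bar V/M$ is torsion-free of rank one with $c_1=g-D$. Therefore
\begin{equation}\label{eq:G}
-\ch_2(G')\geq D^2/2-(g-D)^2/2=s(g).
\end{equation}
Finally, the kernel of $E\to G$ is isomorphic to the preimage of $M$ in $V$. So its torsion subsheaf is $T_1$.

\emph{Step 2.} On $\PP^2_{K[[t]]}$ consider ideal sheaves $\cE$ that define a subscheme of dimension at most one and for which $E=\cE/t\cE$ is admissible. We start with $\cE=\cI_{\mathcal Z}$. By Serre duality $f_t$ is an element of $H^2(\cO(-D))$. Let $o(\cE)$ be its image in ${\rm Ext}^2(\cE,\cO(-D))$. Apolarity of the generic fiber says that $o(\cI_{\mathcal Z})$ is killed by a power of $t$. Since $\cE$ is flat over $K[[t]]$, there is an exact sequence
$${\rm Ext}^1_{\PP^2_K}(E,\cO(-D))\xrightarrow{\ \partial\ }{\rm Ext}^2(\cE,\cO(-D))\xrightarrow{\ t\ }{\rm Ext}^2(\cE,\cO(-D))\to H^0(E(d))^*.$$

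Given $\varphi\neq0$ in the first group, take $G$ from Step 1 and put $\cE'=\ker(\cE\to G)$. The sheaf $E'=\cE'/t\cE'$ fits into
$$0\to G\to E'\to\ker(E\to G)\to0.$$
Its torsion subsheaf is an extension of $T_1$ by $G$. It has $c_1=e'<D/2$, and $e'\geq1$ by (\ref{eq:G}) because $G\neq0$. By (\ref{eq:G}) and subadditivity, $E'$ is admissible. The pullback of $\varphi$ to $E'$ is zero, since the composite $E'\to E\to G$ is zero.

Suppose that $b\geq1$ is minimal with $t^bo(\cE)=0$. Then $t^{b-1}o(\cE)=\partial\varphi$ for some $\varphi\neq0$, and the modification above gives $t^{b-1}o(\cE')=0$. After finitely many modifications we reach $o(\cE)=0$. This implies that $f_0$ vanishes on the image of $H^0(E(d))\to S_d$.

If no modification was needed, then $Z_0$ is apolar to $f_0$. If it is also independent, we are done. If it is not, then ${\rm Ext}^1(\cI_{Z_0},\cO(-D))\neq0$ and we make one modification anyway. So we may assume that $o(\cE)=0$ and $e\geq1$.

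\emph{Step 3.} The map $E\to\cO_{\PP^2_K}$ is generically an isomorphism. So its kernel is $T$ and its image is $C\cdot\cI_Y$, for a form $C$ of degree $e$. The sheaves $T$ and $\cO_{\PP^2_K}/C\cI_Y$ are the kernel and the cokernel of multiplication by $t$ on $\cO/\cE$. Hence they have the same length at the generic point of any curve in $\PP^2_K$. It follows that $C\cdot T$ has finite support, so $C\cdot T=0$. Multiplication by $C$ on $E$ therefore factors through $E/T$. Thus the image of $H^0(E(d))$ in $S_d$ contains $C^2\cdot H^0(\cI_Y(d-2e))$. By (\ref{eq:Y}), $f_0$ is $m$-degenerate.
\end{proof}

We also record a standard fact about the Hilbert scheme.

\begin{lemma}\label{lem:line}
In the locus of complex schemes $Z$ with $|Z|=n$ and $|Z\cap L|=k$ the reduced schemes are dense. Hence this locus is irreducible of dimension $2n-k$.
\end{lemma}
\begin{proof}
Choose an affine chart containing $Z$, with coordinates $x,y$ and $L=\{y=0\}$. By the Hilbert--Burch theorem, $Z$ is defined by the maximal minors of an $(s+1)\times s$ matrix over $\CC[x,y]$, and perturbing this matrix gives flat deformations of $Z$. By the Smith normal form we may assume that for $y=0$ the matrix is diagonal, with entries $p_1,\dots,p_s$ and a zero last row. Here $\sum\deg p_i=k$. Perturb the $p_i$, keeping their degrees, so that their product is squarefree. Then add $y$ times a small general constant matrix. The new scheme is reduced away from $L$ by transversality. At a root of $p_i$ on $L$ its ideal is $(p_i+yh,\,yu)$ with $u$ a unit, so it is reduced there too.
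\end{proof}

\section{The Number of Complex Decompositions}\label{sec:complex}

For the induction we allow some summands on $L$ and we forget some coefficients. For $0\leq a\leq d+1$ let
$$A=A(d,a)=\{(i,j):0\leq j\leq d,\ 0\leq i<a_j\},\qquad a_0=a,\quad a_j=d+1-j\ \text{ for }j\geq1.$$
We call the elements with given $j$ the \emph{row} $j$. A vector $f=(m_{ij})\in\CC^A$ is a functional on the span of the corresponding monomials. For $a=d+1$ it is a form of degree $d$.

Suppose that $|A|=3n+k+w$, where $n\geq0$ and $0\leq w\leq k$. Let $\Lambda$ be a general linear subspace of dimension $w$ in the space $\PP^k$ of binary forms of degree $k$ on $L$. Consider the expressions
\begin{equation}\label{eq:problem}
f=\sum_{p\in Z}\lambda_p\ev_p+\sum_{q\in L,\ P(q)=0}\lambda_q\ev_q,
\end{equation}
where $Z$ consists of $n$ points outside $L$ and $P\in\Lambda$. They depend on $|A|$ parameters. So a general $f\in\CC^A$ has a finite number $M(d,a;k,w)$ of them, possibly zero. We will repeatedly use the following fact. For a morphism from an irreducible variety of dimension $|A|$ to $\CC^A$, the general fiber lies in any prescribed dense open subset, and the morphism is \'etale at each point of that fiber.

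\begin{definition}[Patterns and the numbers $\nu$]\label{def:nu}
A \emph{pattern} is a sequence of pairs of nonnegative integers $(u_j,w_j)_{0\leq j\leq d}$ with $w_0=w$, $u_d=0$ and
$$a_j=2(u_j+w_j)+u_{j-1}+w_{j+1}\qquad\text{for }0\leq j\leq d,$$
where $u_{-1}=k-w$ and $w_{d+1}=0$. Put
$$\nu(d,a;k,w)=\sum_{\text{patterns}}\ \prod_{j=0}^d\binom{u_j+w_j}{u_j}.$$
Finally, let $\nu_d=\nu(d,d+1;0,0)$ if $3\nmid d$, and $\nu_d=\nu(d,d;0,0)$ if $3\mid d$.
\end{definition}

Removing row $0$ gives, for $d\geq1$,
\begin{equation}\label{eq:recursion}
\nu(d,a;k,w)=\sum_{2u+w'=a-k-w}\binom{u+w}{u}\,\nu(d-1,d;u+w',w').
\end{equation}

\begin{proposition}\label{prop:upper}
We have $M(d,a;k,w)\leq\nu(d,a;k,w)$.
\end{proposition}
\begin{proof}
For $d=0$ we have $n=w=0$ and $k=a$, and both sides equal one. Let $d\geq1$. We show that $M$ satisfies (\ref{eq:recursion}) with $\leq$ in place of equality.

Write a general $f$ as $(\phi,f')$. Here $\phi\in\CC^a$ is row $0$, and $f'=y\circ f$ is a form of degree $d-1$. Put
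$$\kappa=a-k-w=3n-N_{d-1}.$$
For small $t\neq0$ the vector $(\phi/t,f')$ has $M(d,a;k,w)$ expressions (\ref{eq:problem}). They form Puiseux branches $(Z_t,P_t)$, and each $Z_t$ is apolar to $f'$. We determine the limits $(Z_0,P_0)$, show that distinct branches have distinct limits, and count the limits.

\emph{Step 1: the limit of $Z_t$.} As $3n\leq N_d$, we have $4n<(d+2)^2$ and $3n-(d+2)<N_{d-1}$. By Lemma \ref{lem:dimension}, $f'$ is not $n$-degenerate. By Proposition \ref{prop:limit}, $Z_0$ is independent in degree $d-1$ and apolar to $f'$. Let $P'$ be the equation of $Z_0\cap L$ in $L$, and let $k'$ be its degree.

Consider the pairs consisting of a scheme $Z$, independent in degree $d-1$, with $|Z|=n$ and $|Z\cap L|=k'$, and a form of degree $d-1$ to which $Z$ is apolar. By Lemma \ref{lem:line} they form an irreducible variety $B$ of dimension $3n-k'$. Since $f'$ is general, $k'\leq\kappa$. In particular $k+k'\leq a$.

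\emph{Step 2: the limit of row $0$.} Put $b=d+1-a$, so that $\phi$ is a functional on $z^b\CC[x,z]_{a-1}$. We claim that
\begin{equation}\label{eq:row}
\phi(z^bP_0P'h)=0\qquad\text{for all }h\in\CC[x,z]_{a-1-k-k'}.
\end{equation}
Let $\Gamma_t$ be the union of $Z_t$ and the scheme $y=z^bP_t=0$, and let $\Gamma_0$ be its flat limit. Then $\cI_{Z_0}\cdot(y,z^bP_0)\subset\cI_{\Gamma_0}$. Hence the residual scheme $\Gamma'$, defined by $\cI_{\Gamma_0}:y$, is contained in $Z_0$. Also $z^bP_0P'$ vanishes on $\Gamma_0\cap L$, so $|\Gamma_0\cap L|\leq d+1$. In the sequence
$$0\to\cI_{\Gamma'}(d-1)\to\cI_{\Gamma_0}(d)\to\cI_{\Gamma_0\cap L,\,L}(d)\to0$$
both outer terms thus have vanishing $H^1$. Therefore $z^bP_0P'h$ lifts to a section of $\cI_{\Gamma_0}(d)$, and this section is a limit of sections $g_t+yg'_t$ of $\cI_{\Gamma_t}(d)$. Here $g_t\in z^b\CC[x,z]_{a-1}$. By (\ref{eq:problem}) we have $\phi(g_t)+tf'(g'_t)=0$. Letting $t\to0$ gives (\ref{eq:row}).

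The data $(Z_0,f',P_0,\phi)$ satisfying (\ref{eq:row}) form a vector bundle $\widetilde B$ of rank $k+k'$ over $B\times\Lambda$. It is irreducible of dimension $|A|$. As $f$ is general, our limit is a general point of $\widetilde B$, and $\widetilde B\to\CC^A$ is \'etale there. So $Z_0$ is reduced, $P_0P'$ has distinct roots, and none of these points lies on $z=0$. Further, $\phi$ is a combination of the evaluations at the roots of $P_0P'$, with nonzero coefficients.

\emph{Step 3: a limit determines its branch.} Let $(x_i,y_i)$ be the points of $Z_t$ and $\lambda_i$ their weights. Number them so that the first $k'$ tend to $L$. Put $\beta_i=\lambda_iy_i$, $\rho_q=t\lambda_q$, and $\alpha_i=t\lambda_i$ for $i\leq k'$. Then (\ref{eq:problem}) reads
\begin{align*}
\phi&=\sum_{P(q)=0}\rho_q\ev_q+\sum_{i\leq k'}\alpha_i\ev_{x_i}+t\sum_{i>k'}\frac{\beta_i}{y_i}\ev_{x_i},\\
f'&=\sum_{i\leq k'}\beta_i\ev_{(x_i,\,t\beta_i/\alpha_i)}+\sum_{i>k'}\beta_i\ev_{(x_i,y_i)}.
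\end{align*}
The $\beta_i$ converge because $Z_0$ is independent. Evaluations at $k+k'\leq a$ distinct points are linearly independent in $\CC^a$. So the $\rho_q$ and $\alpha_i$ converge as well, and their limits are nonzero. For $t=0$ these equations describe the \'etale map $\widetilde B\to\CC^A$ in local coordinates. By the implicit function theorem only one branch has the given limit.

\emph{Step 4: counting.} Fix $k'$, and put $u=\kappa-k'$ and $w'=k'-u$, so that $2u+w'=\kappa$. The fiber $V$ of $B$ over $f'$ has pure dimension $u$ or is empty. Let $\overline V$ be the closure of the graph of the map $V\to\PP^{k'}$, $Z\mapsto Z\cap L$, in the product of the Hilbert scheme with $\PP^{k'}$. Let $h'$ and $h$ be the hyperplane classes of $\PP^{k'}$ and $\Lambda$. Cutting with a general linear subspace shows that $(h')^u[\overline V]$ equals $M(d-1,d;k',w')$ if $w'\geq0$, and zero otherwise.

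On $\overline V\times\Lambda$, condition (\ref{eq:row}) consists of $a-k-k'=u+w$ equations of the base point free class $h+h'$. Our limits are isolated solutions of these equations. Their number is thus at most $\binom{u+w}{u}(h')^u[\overline V]$. Summing over $k'$ finishes the proof.
\end{proof}

\section{Real Decompositions}\label{sec:real}

\subsection{Signatures}
Let $H(f)$ be the direct sum of the four quadratic forms in Definition \ref{def:cone}. Label them by the classes $\gamma=(0,0),(1,0),(0,1),(1,1)$. Label the monomial $x^iy^j$ in the summand $\gamma$ by the lattice point $\gamma+2(i,j)$. Then $H(f)$ becomes a matrix indexed by $A(d,d+1)$:
\begin{equation}\label{eq:H}
H(f)_{\omega,\omega'}=\begin{cases}(-1)^{\omega_1\omega_2}\,m_{(\omega+\omega')/2}&\text{if }\omega\equiv\omega'\bmod 2,\\0&\text{otherwise.}\end{cases}
\end{equation}
We write $\ind$ for the number of positive eigenvalues. A \emph{vertex} is a point on two of the three coordinate lines.

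\begin{lemma}\label{lem:signature}
Let $Z$ be a real scheme apolar to a real form $f$. Then
$$\ind H(f)\leq3|Z|-\sum_p\delta_p.$$
The sum runs over the connected components $Z_p$ of $Z$ over $\RR$, and:
\begin{itemize}
\itemsep0em
\item $\delta_p=0$ for a reduced real point on no coordinate line;
\item $\delta_p=1$ for a reduced real point on exactly one coordinate line;
\item $\delta_p=|Z_p|+|Z_p\cap L'|$ if $p$ is a vertex, where $L'$ is either coordinate line through $p$;
\item $\delta_p=2$ in all other cases.
\end{itemize}
\end{lemma}
\begin{proof}
For each $p$ choose a standard affine chart containing it. In each of the three charts the four multipliers of Definition \ref{def:cone} become, in some order, $1,u,v,-uv$, where $u,v$ are the affine coordinates up to sign. By apolarity, $f$ is a sum of functionals $\mu_p$ on the local algebras $R_p$ of $Z$. So $H(f)$ is a pullback of the direct sum of the forms $B_h(g)=\mu_p(hg^2)$ on $R_p$, for all $p$ and $h=1,u,v,-uv$. Fix $p$ and put $l=\dim_\RR R_p$. We must show that the four indices add up to at most $3l-\delta_p$.

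If the residue field is $\CC$, then $-1$ is a square in $R_p$ and $B_h\cong-B_h$. The sum is at most $2l\leq3l-2$.

Suppose that $p$ is real and not a vertex, say $u(p)\neq0$. Then $u$ or $-u$ is the square of a unit. So the four forms split into a pair of opposite forms and a pair of isomorphic forms. The first pair contributes at most $l$. If $l\geq2$, some nonzero $g\in R_p$ has $g^2=0$, so the second pair contributes at most $2(l-1)$. If $l=1$, the sum is at most three, and it is at most two when $v(p)=0$.

At a vertex $u$ is nilpotent. For $\epsilon>0$ the element $\epsilon\mp u$ is the square of a unit, so $B_{h(\pm u-\epsilon)}\cong-B_h$. Letting $\epsilon\to0$ gives $\ind B_{\pm hu}\leq\ind(-B_h)$. Hence $\ind B_h+\ind B_{\pm hu}\leq\rk B_h$. We apply this to $h=1$ and $h=v$. The sum is at most $l+\dim vR_p=2l-|Z_p\cap\{v=0\}|$. The roles of $u$ and $v$ may be exchanged.
\end{proof}

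\begin{lemma}\label{lem:notdegenerate}
If $f\in\cK_d$ and $3m<N_d+d+5$, then $f$ is not $m$-degenerate over $\RR$.
\end{lemma}
\begin{proof}
Let $C$ and $Y$ be as in Definition \ref{def:degenerate}. If $2e\leq d$, then $C^2\circ f\in\cK_{d-2e}$, and $Y$ is apolar to it. By Lemma \ref{lem:signature}, $3|Y|\geq N_{d-2e}$. This also holds if $2e>d$. By (\ref{eq:N}),
$$3m\geq N_{d-2e}+3e(d+3-e)=N_d+e(d+6-e)\geq N_d+d+5.\qedhere$$
\end{proof}

\subsection{Properness and Orientation}
From now on $d\geq5$ and $r=\lceil N_d/3\rceil$. We need three instances of problem (\ref{eq:problem}). In each of them $w=k$, so the point on $L$, if there is one, is unconstrained and $|A|=3n+2k$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
case & degree & $a$ & $n$ & $k$\\ \hline
I & $3\nmid d$ & $d+1$ & $r$ & $0$\\
II & $3\nmid d$ & $d$ & $r-1$ & $1$\\
III & $3\mid d$ & $d$ & $r-1$ & $0$
\end{tabular}
\end{center}
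In cases II and III we have forgotten $m_{d,0}$. This amounts to allowing one more summand $\lambda x_1^d$, which corresponds to the vertex $p_\infty=(1:0:0)\in L$.

Formula (\ref{eq:H}) defines a matrix $H(f)$ indexed by $A$ for $f\in\RR^A$. Let $\cK_A\subset\RR^A$ be the open convex cone on which it is positive definite. In cases II and III, any $f\in\cK_A$ extends to a form in $\cK_d$ by taking $m_{d,0}$ large, because this coefficient occurs only in one diagonal entry.

A real \emph{configuration} consists of $n$ distinct unordered real points outside the coordinate lines and $k$ real points of $L$ that are not vertices, each with a nonzero real weight $\lambda$. Let $\Phi$ send a configuration to $\sum\lambda_p\ev_p\in\RR^A$, and put $U=\Phi^{-1}(\cK_A)$. This is a manifold of dimension $|A|$.

\begin{proposition}\label{prop:proper}
The map $\Phi:U\to\cK_A$ is proper.
\end{proposition}
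\begin{proof}
By the curve selection lemma it suffices to consider a real Puiseux arc in $U$ whose image $f_t$ converges to some $f_0\in\cK_A$. We must show that the arc converges in $U$. In cases II and III extend $f_t$ by a large constant $m_{d,0}$, and add $p_\infty$ to the points. In all cases we obtain schemes $Z_t$ of some length $m$, apolar to forms $f_t$ with $f_0\in\cK_d$. In cases I, II, III we have $3m-N_d=0,3,2$ respectively. In particular $4m<(d+3)^2$.

By Proposition \ref{prop:limit} and Lemma \ref{lem:notdegenerate}, the limit $Z_0$ is independent and apolar to $f_0$. By Lemma \ref{lem:signature}, $\sum\delta_p\leq3m-N_d$. In case I all $\delta_p$ vanish. In case III the component at $p_\infty$ has $\delta\geq2$. So it is reduced and all other $\delta_p$ vanish. In case II we have $p_\infty\in Z_0$ and $|Z_0\cap L|\geq2$. The component at $p_\infty$ meets $L$ in length one, since otherwise it would have $\delta\geq4$. Hence $Z_0$ has a second component on $L$. The two values of $\delta$ must then be $2$ and $1$, and all others vanish.

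Thus $Z_0$ consists of distinct real points in the required position. The weights converge because $Z_0$ is independent. Their limits are nonzero, since omitting a point of $Z_0$ would violate Lemma \ref{lem:signature}.
\end{proof}

For a point $p=(x,y)$ of weight $\lambda$ and a class $\gamma$, put $\lambda_{p,\gamma}=(-1)^{\gamma_1\gamma_2}\lambda x^{\gamma_1}y^{\gamma_2}$. Let $v_{p,\gamma}\in\RR^A$ have the entry $x^{\fl{i/2}}y^{\fl{j/2}}$ at $(i,j)\equiv\gamma\bmod 2$, and zero elsewhere. For a configuration in $U$ with image $f$ we have
$$H(f)=\sum_{p,\gamma}\lambda_{p,\gamma}\,v_{p,\gamma}v_{p,\gamma}^{T}.$$
So the vectors $v_{p,\gamma}$ with $\lambda_{p,\gamma}>0$ span $\RR^A$. There are at most three of them for a point outside $L$, and at most two for a point of $L$. As $|A|=3n+2k$, these bounds are attained and the vectors form a basis. This leaves the following possibilities for the positive classes.
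\begin{itemize}
\itemsep0em
\item If $p\in L$, then $x,\lambda>0$. The classes are $(0,0),(1,0)$.
\item If $p\notin L$ and $x>0$, then $\lambda>0$. The classes are $(0,0),(1,0),(\varepsilon,1)$.
\item If $p\notin L$ and $x<0$, then $\lambda y>0$. The classes are $(0,1),(1,1),(\varepsilon,0)$.
\end{itemize}
Here $\varepsilon=0$ if $y>0$, and $\varepsilon=1$ if $y<0$. The class missing at a point outside $L$ determines its quadrant, and conversely. The number of basis vectors of class $\gamma$ equals the number of elements of $A$ in that class. We conclude:
\begin{equation}\label{eq:constant}
\text{the number of points in each quadrant is constant on $U$.}
\end{equation}
The same then holds for the number of negative weights.

\begin{definition}[The sign of a configuration]\label{def:sign}
Order the points outside $L$, and put the point of $L$, if any, last. Let $E$ be the matrix whose columns are the basis vectors above, grouped by points and taken in the listed order. Let $d\Phi$ be the Jacobian matrix in the coordinates $(\lambda,x,y)$ for each point, or $(\lambda,x)$ for the point of $L$. The \emph{sign} of the configuration is $\sgn(\det E\cdot\det d\Phi)$.
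\end{definition}

Exchanging two points changes the sign of $\det E$ and also reverses the orientation given by the coordinates. Since $\det E$ never vanishes, the coordinate orientation multiplied by $\sgn\det E$ is a well defined orientation of $U$. By Proposition \ref{prop:proper} and the convexity of $\cK_A$, the map $\Phi:U\to\cK_A$ has a degree. It is the sum of the signs in any regular fiber.

\subsection{The Degree}

\begin{proposition}\label{prop:construction}
In each of the cases I, II, III, some $f\in\cK_A$ has $\nu(d,a;k,k)$ distinct preimages in $U$ that have the same nonzero sign.
\end{proposition}
\begin{proof}
Put $I_j=(-1)^j[1,2]$. Let $\phi_j\in\RR^{a_j}$ be the vector of the first $a_j$ moments of a positive continuous density on $I_j$. Such vectors form an open set, so we may take $\phi=(\phi_j)\in\RR^A$ general. For $t>0$ let $f_t$ have row $j$ equal to $t^{-\binom j2}\phi_j$.

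Multiply the row and the column of $H(f_t)$ indexed by $(i,j)$ by $t^{\binom j2/2}$. By strict convexity of $\binom j2$, the entries joining different values of $j$ tend to zero with $t$. What remains is the direct sum of the forms $\phi_j(g^2)$ and $(-1)^j\phi_j(xg^2)$, which are positive definite. Hence $f_t\in\cK_A$ for small $t$.

\emph{Step 1: the limit equations.} Fix a pattern and put
$$b_j=u_j+w_j,\qquad s_j=u_{j-1}+w_{j+1},\qquad\text{so that }a_j=2b_j+s_j.$$
For each $j$ take $b_j$ \emph{nodes} with \emph{base} $j$. Of these, $u_j$ have \emph{apex} $j'=j+1$ and $w_j$ have apex $j'=j-1$. The $w_0=k$ nodes that would have apex $-1$ are given no apex. Summing the $a_j$ shows that there are $n$ nodes with an apex.

A node with an apex has coordinates $(\alpha,x,\beta)$ with $\alpha\beta\neq0$. It defines a point $(x,y)$ of weight $\lambda$ by
\begin{equation}\label{eq:coordinates}
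\lambda y^j=t^{-\binom j2}\alpha,\qquad\lambda y^{j'}=t^{-\binom{j'}2}\beta.
\end{equation}
Thus $y=t^{-c}\eta$, where $c=\min(j,j')$ and $\eta=(\beta/\alpha)^{j'-j}$. A node with no apex has coordinates $(\alpha,x)$ and defines the point $(x,0)$ of weight $\alpha$.

Let $\Psi_t$ be $\Phi$ in these coordinates, with row $l$ of the result multiplied by $t^{\binom l2}$. We have to solve $\Psi_t=\phi$. Write $e_l(x)$ for the vector $(1,x,\dots,x^{a_l-1})$ placed in row $l$. A node with an apex contributes
$$\sum_l t^{(l-c)(l-c-1)/2}\,\alpha\,\eta^{l-j}e_l(x)$$
to $\Psi_t$. So $\Psi_t$ is polynomial in $t$, and
$$\Psi_0=\sum_{\text{nodes}}\bigl(\alpha\,e_j(x)+\beta\,e_{j'}(x)\bigr),$$
where the second term is absent if there is no apex.

\emph{Step 2: solving the limit equations.} Let $\Delta$ be the compact convex set of all choices of $b_j$ weakly increasing numbers in $I_j$, for every $j$. These will be the $x$-coordinates of the nodes with base $j$. For each $j$ choose which $u_j$ of the $b_j$ positions have apex $j+1$. Together with the choice of the pattern, this gives $\nu(d,a;k,k)$ possibilities. Fix one of them.

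For a point of $\Delta$, let $P_j$ and $Q_j$ be the monic polynomials whose roots are the nodes with base $j$ and with apex $j$ respectively. The roots of $Q_j$ lie in $-I_j$. So $g\mapsto\phi_j(Q_jg)$ is, up to sign, integration against a positive density on $I_j$. Its orthogonal polynomial of degree $b_j$ has simple roots in the interior of $I_j$. Taking these roots for all $j$ defines a smooth map $T$ from $\Delta$ to its interior. At a fixed point of $T$,
\begin{equation}\label{eq:chain}
\phi_j(P_jQ_jh)=0\qquad\text{for all $j$ and all $h$ with }\deg h<b_j.
\end{equation}

The pairs consisting of complex $x$-coordinates of the nodes and a vector $\phi$ satisfying (\ref{eq:chain}) form a vector bundle. Its total space has dimension $\sum b_j+\sum(b_j+s_j)=|A|$. As $\phi$ is general, at every fixed point the nodes are distinct, and they determine a solution of $\Psi_0=\phi$ with all $\alpha,\beta\neq0$ and $\det d\Psi_0\neq0$.

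Consider such a solution. Let $G$ be the matrix with columns $e_j(x),\ \alpha e'_j(x),\ e_{j'}(x)$ for each node, the last one omitted if there is no apex. Here $e_j'$ is the derivative. Up to the order and scaling of its columns, $G$ is a direct sum of confluent Vandermonde matrices, so it is invertible. Replace $x$ by an independent variable $\tilde x$ in the terms $\beta e_{j'}(x)$ of $\Psi_0$. The derivative in $(\alpha,x,\beta)$ becomes $G$, and solving the equations for these variables gives $x=T(\tilde x)$. By the chain rule,
$$\det d\Psi_0=\det G\cdot\det({\rm Id}-dT).$$
So all fixed points of $T$ are nondegenerate. Their indices add up to one, by the Lefschetz--Hopf theorem. Choose a fixed point of index $+1$. At this point $\det d\Psi_0$ and $\det G$ have the same sign.

Next we find the signs of $\alpha$ and $\beta$. For a node with base $j$ let $\ell$ be its Lagrange polynomial with respect to the roots of $P_j$. Then $\alpha=\phi_j(Q_j\ell^2)/Q_j(x)>0$. For a node with apex $j$ let $\ell$ be its Lagrange polynomial with respect to the roots of $Q_j$. Then $\beta=\phi_j(P_j^2\ell)/P_j(x)^2$ has the sign of $\ell$ on $I_j$. Hence:
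\begin{equation}\label{eq:alternate}
\text{moving away from $I_j$, the nodes with apex $j$ have $\sgn\beta=+,-,+,\dots$}
\end{equation}
Note also that $\sgn y=\sgn\eta=\sgn\beta$.

By the implicit function theorem, for small $t>0$ each of our $\nu(d,a;k,k)$ solutions deforms to a preimage of $f_t$ in $U$. These preimages are distinct. Indeed, the order of $y$ in $t$ and the sign of $x$ determine the base and the apex of each node. It remains to compare their signs. Below, a \emph{constant} is a number that depends only on $d$ and on the case I, II or III.

\emph{Step 3: the signs.} By (\ref{eq:coordinates}), the Jacobian determinant of $(\alpha,x,\beta)$ with respect to $(\lambda,x,y)$ is a positive multiple of $(j'-j)\lambda y^{j+j'-1}$. The exponent $j+j'-1$ is even, and the number of negative weights is constant. So for small $t$, up to a constant sign,
\begin{equation}\label{eq:sign1}
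\sgn\det d\Phi=(-1)^{\sum_{j\geq1}w_j}\,\sgn\det G.
\end{equation}

In $E$, multiply the row indexed by $(i,l)$ by $t^{\binom l2/2}$. In the column $v_{p,\gamma}$ of a node with an apex, the exponent of $t$ at $(i,l)$ is then $(l-c)(l-c-1)/4$, plus a number depending only on the column. Among $l\equiv\gamma_2\bmod 2$ it is smallest exactly at the one $l$ that lies in $\{j,j'\}$. After rescaling the columns by positive numbers, we may therefore let $t\to0$. The columns of a node become
$$\eta^{\fl{j/2}}e_j^0(x),\qquad\eta^{\fl{j/2}}e_j^1(x),\qquad\eta^{\fl{j'/2}}e_{j'}^{\varepsilon}(x).$$
Here $e_l^\varepsilon(x)$ has the entry $x^{\fl{i/2}}$ at $(i,l)$ for $i\equiv\varepsilon\bmod 2$, and zero elsewhere. As before, $\varepsilon=0$ if $\beta>0$ and $\varepsilon=1$ if $\beta<0$. A node with no apex gives $e_0^0(x),e_0^1(x)$. Let $E_0$ be this limit matrix with the powers of $\eta$ removed. We will see in a moment that it is invertible. By (\ref{eq:alternate}), exactly $\fl{s_j/2}$ nodes with apex $j$ have $\eta<0$. So for small $t$,
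\begin{equation}\label{eq:sign2}
\sgn\det E=(-1)^{\sum_j\fl{j/2}\fl{s_j/2}}\,\sgn\det E_0.
\end{equation}

In both $G$ and $E_0$, a node has two columns supported in its base row, followed by one supported in its apex row. Permute the columns of both matrices in the same way, so that they become block diagonal with one block for each row $j$ of $A$. Inside block $j$, arrange the nodes by decreasing $x$ if $j$ is even and by increasing $x$ if $j$ is odd. The nodes with base $j$ then come first. This does not change $\det G\cdot\det E_0$.

By (\ref{eq:alternate}), the superscripts of the columns in block $j$ of $E_0$ are $0,1,0,1,\dots$. So its determinant is a product of two Vandermonde determinants in strictly monotone sequences, of lengths $\lceil a_j/2\rceil$ and $\fl{a_j/2}$. It is nonzero and has a constant sign.

Block $j$ of $G$ is a confluent Vandermonde matrix, up to the positive factors $\alpha$. In its determinant each difference involving a node with base $j$ has an even exponent. Each difference of two nodes with apex $j$ has exponent one. So the sign is $+1$ for odd $j$, and it is $(-1)^{\binom{s_j}2}=(-1)^{\fl{s_j/2}}$ for even $j$.

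We have $\fl{s_j/2}=\fl{a_j/2}-b_j$ and $\fl{j/2}\equiv\binom j2\bmod 2$. Together with (\ref{eq:sign1}) and (\ref{eq:sign2}), this shows that the sign of our configuration is a constant times $(-1)^\chi$, where
$$\chi=\sum_{j\geq1}w_j+\sum_j\binom j2b_j+\sum_{j\text{ even}}b_j.$$
On the other hand, the equations of a pattern give, modulo $2$,
$$\sum_j\binom j2a_j\ \equiv\ \sum_j\binom{j+1}2u_j+\sum_{j\geq1}\binom{j-1}2w_j\ \equiv\ \sum_j\Bigl(\binom j2+j\Bigr)b_j+\sum_{j\geq1}w_j.$$
Therefore
$$\chi\equiv\sum_j\binom j2a_j+\sum_jb_j=\sum_j\binom j2a_j+n+k\pmod 2,$$
which is a constant.
\end{proof}

\begin{theorem}\label{th:general}
In each of the cases I, II, III, a general $f\in\cK_A$ has exactly $\nu(d,a;k,k)$ complex expressions {\rm(\ref{eq:problem})}. All of them belong to $U$, and their sign is a constant. In cases I and III the map $\Phi:U\to\cK_A$ is surjective.
\end{theorem}
\begin{proof}
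Write $\nu=\nu(d,a;k,k)$. The preimages found in Proposition \ref{prop:construction} persist when $f$ is perturbed to a general vector. By Proposition \ref{prop:upper} there are then no others. So $\deg\Phi=\pm\nu$. Any general $f\in\cK_A$ has at most $\nu$ complex expressions, and the signs of those in $U$ add up to $\deg\Phi$. This proves the first two statements.

In case I we have $\nu>0$, because $r$ is the generic rank. In case III, $\sigma_{r-1}$ is a hypersurface. It is not invariant under translation by $x_1^d$: otherwise, by symmetry, it would be invariant under translation by every $d$-th power, and hence by every form. So a general line $f+\CC x_1^d$ meets it in a general point, and again $\nu>0$. A proper map of nonzero degree is surjective.
\end{proof}

This proves statement 3 of Theorem \ref{th:main}, and statement 2 for general $f$. It also shows that $\rk_\RR(f)\leq r$ for all $f\in\cK_d$.

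\section{Special Forms and the Real Rank Boundary}\label{sec:boundary}

We still have to exclude that a special form in $\cK_d$ has a smaller border rank or extra complex decompositions. The main point is that $\cK_d$ is open, so the coordinates may be perturbed.

If $3\mid d$, let $\Sigma=\sigma_{r-1}$. If $3\nmid d$, let $\Sigma$ be the closure of the set of forms that have a decomposition of length $r$ with one point on $L$. In both cases $\Sigma$ is irreducible of dimension at most $N_d-1$.

\begin{lemma}\label{lem:cylinder}
Suppose that $\Sigma$ is a hypersurface and $f\in\Sigma\cap\cK_d$. Then $f+\CC x_1^d\subset\Sigma$.
\end{lemma}
\begin{proof}
Let $R$ be the equation of $\Sigma$. Suppose that $R(f+\tau x_1^d)$ is a nonzero polynomial in $\tau$. It vanishes at $\tau=0$. So for a general real form $f'$ close to $f$ there is a small $\tau\in\CC$ with $f''=f'+\tau x_1^d\in\Sigma$. The line $f'+\CC x_1^d$ misses any given proper subvariety of $\Sigma$. Hence $f''$ is a combination of evaluations at $r-1$ points outside $L$ and $k$ points of $L$, where $k=0$ if $3\mid d$ and $k=1$ otherwise.

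Forgetting $m_{d,0}$, we obtain an expression (\ref{eq:problem}) for $f'$ in case III or II. By Theorem \ref{th:general} it is real. So $\tau$ is real, and $f''\in\cK_d$ because $f''$ is close to $f$. But Lemma \ref{lem:signature} gives $\ind H(f'')\leq3(r-1)+2k=N_d-1$, a contradiction.
\end{proof}

Assume for the next two lemmas that $3\nmid d$. By Theorem \ref{th:general}, a general complex form has $\nu_d$ decompositions of length $r$. Call a real form \emph{regular} if it has $\nu_d$ real decompositions of length $r$ at which the summation map has an invertible differential. This notion does not depend on the real coordinates.

\begin{lemma}\label{lem:regular}
A regular form $f$ has no further expression as a sum of at most $r$ complex $d$-th powers, and $f\notin\sigma_{r-1}$. If $f\in\cK_d$, then $f\notin\Sigma$.
\end{lemma}
\begin{proof}
The $\nu_d$ decompositions extend holomorphically to a complex neighborhood of $f$, where they stay distinct and keep distinct points and nonzero weights. For a general form in this neighborhood they account for all decompositions of length $r$. Any expression $\sum_{i=1}^r\ell_i^d$ of a form in the neighborhood, with some $\ell_i$ possibly zero, is a limit of decompositions of general forms. So it is one of the $\nu_d$ extended decompositions. This proves the first sentence.

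If $f\in\cK_d$, its real decompositions of length $r$ have no point on $L$, by Lemma \ref{lem:signature}. The same then holds for the extended decompositions of nearby forms. So $f\notin\Sigma$.
\end{proof}

For the converse we use the theorem of Eisenbud and Levine \cite{EL}. Consider a real analytic germ $(\RR^N,0)\to(\RR^N,0)$ whose local algebra has finite dimension $\mu$. Its local degree is the signature of a form $(g,h)\mapsto\psi(gh)$ on that algebra, for a suitable functional $\psi$. If $\mu>1$, the algebra has a nonzero element of square zero, so the form is not definite. Hence the local degree equals $\pm\mu$ only if $\mu=1$.

\begin{lemma}\label{lem:converse}
Let $f\in\cK_d$. If $f\notin\Sigma$, or if $\Sigma$ is not a hypersurface, then $f$ is regular.
\end{lemma}
\begin{proof}
Let $\theta$ be a regular function on the $r$-th symmetric power of the affine plane $\PP^2\setminus L$. For a general form $f'$ put
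$$F_\theta(f',s)=\prod_Z\bigl(s-\theta(Z)\bigr),$$
where $Z$ runs over the point sets of the decompositions of $f'$. The coefficients of $F_\theta$ are rational functions of $f'$.

Suppose that one of them has a pole along an irreducible hypersurface other than $\Sigma$. Let $f_0$ be a general point of that hypersurface. Then $f_0\notin\Sigma$, and $f_0$ is not $r$-degenerate by Lemma \ref{lem:dimension}. Over a general line through $f_0$ there is a branch $Z_t$ on which $\theta$ is unbounded, so its limit $Z_0$ meets $L$. By Proposition \ref{prop:limit}, $Z_0$ is independent and apolar to $f_0$. By Lemma \ref{lem:line}, $Z_0$ is a limit of reduced schemes that meet $L$. By independence, $f_0$ is a limit of forms to which these schemes are apolar. Thus $f_0\in\Sigma$, a contradiction. It follows that the coefficients of $F_\theta$ are regular at $f$.

Let $\xi\in U$ be a decomposition of $f$. By continuity, $F_\theta(\Phi(\xi'),\theta(\xi'))=0$ for all complex configurations $\xi'$ near $\xi$. So near $\xi$ each $\theta$ takes finitely many values on the complex fiber over $f$. The evaluations at the points of $\xi$ are linearly independent, for otherwise one point could be omitted, against Lemma \ref{lem:signature}. So the points determine the weights, and $\xi$ is isolated in the complex fiber.

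Let $\mu$ be the multiplicity of $\Phi$ at $\xi$. A general real form near $f$ has $\mu$ complex preimages near $\xi$. By Theorem \ref{th:general} they are real and have the same sign. As $\det E$ does not vanish near $\xi$, the local degree is $\pm\mu$. Hence $\mu=1$. So $f$ is a regular value of $\Phi:U\to\cK_d$, and by properness it has $\nu_d$ preimages in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first show that if $\Sigma$ is a hypersurface, then it does not meet $\cK_d$. Suppose that $f\in\Sigma\cap\cK_d$. Choose $g_1,\dots,g_{N_d}\in{\rm GL}_3(\RR)$ close to the identity, such that the powers $(g_ix_1)^d$ form a basis and $f\in g_i\cK_d$ for all $i$. Let $\cN$ be the intersection of $\cK_d$ with all the $g_i\cK_d$. It is a neighborhood of $f$ in the space of real forms.

We have $\Sigma\cap\cN=g_i\Sigma\cap\cN$ for all $i$. If $3\mid d$, this holds because $g_i\Sigma=\Sigma$. If $3\nmid d$, then by Lemmas \ref{lem:regular} and \ref{lem:converse} both sides consist of the forms in $\cN$ that are not regular.

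Apply Lemma \ref{lem:cylinder} in the coordinates given by $g_i$. It shows that $\Sigma\cap\cN$ is preserved by adding a real multiple of $(g_ix_1)^d$, as long as the result stays in $\cN$. Hence $\Sigma$ contains $f+\sum\tau_i(g_ix_1)^d$ for all small real $\tau_i$. These forms are Zariski dense, which is a contradiction.

Now let $f\in\cK_d$. If $3\mid d$, we have shown that $f\notin\sigma_{r-1}$. If $3\nmid d$, then $f$ is regular by Lemma \ref{lem:converse}. So Lemma \ref{lem:regular} gives statement 2, and again $f\notin\sigma_{r-1}$. In both cases the border rank is at least $r$, while $\rk_\RR(f)\leq r$ by Theorem \ref{th:general}. This is statement 1. Statement 3 is case III of Theorem \ref{th:general}.
\end{proof}

In the notation of \cite{MM}, the cone $\cK_d$ lies in the interior of the set $\mathcal R_{3,d}$ of forms of real rank $r$. For $3\nmid d$, the join $J(\sigma_{r-2},\tau)$ of a secant variety with the tangential variety is the component of the real rank boundary proposed in \cite[Conjecture 5.5]{MMSV}. It has no point at all in our cone.

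\begin{corollary}
Let $d\geq5$ and $3\nmid d$. The $\nu_d$ minimal decompositions of $f$ are given by globally defined real analytic functions of $f\in\cK_d$. The variety $J(\sigma_{r-2},\tau)$ is disjoint from $\cK_d$.
\end{corollary}
\begin{proof}
The map $\Phi:U\to\cK_d$ is a proper local isomorphism onto a convex set, so it is a trivial covering. A general point of the join is a limit of decompositions of length $r$ in which two points collide. By the proof of Lemma \ref{lem:regular}, this cannot happen in a small complex neighborhood of a regular form.
\end{proof}

\begin{example}\label{ex:explicit}
The form
$$f=\sum_{i+j+l=d}(-1)^{ij}\,5^{\,i^2+j^2}\,\frac{d!}{i!\,j!\,l!}\;x_1^ix_2^jx_3^l$$
lies in $\cK_d$. Indeed, rescale $H(f)$ symmetrically so that its diagonal entries equal one. The nonzero entry at $(\omega,\omega')$ then has absolute value $5^{-|\omega-\omega'|^2/4}$. The absolute values of the off-diagonal entries in a row add up to less than
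$$\Bigl(\sum_{i\in\ZZ}5^{-i^2}\Bigr)^2-1<1.41^2-1<1.$$
So for every $d\geq5$ this form has border rank $\lceil N_d/3\rceil$, the largest possible value. Its coefficients are integers with $O(d^2)$ digits. For $d=7,8,10$ it has exactly $5$, $16$ and $320$ minimal decompositions, and all of them are real.
\end{example}

\begin{remark}
Membership in $\cK_d$ is a sufficient condition. We do not describe the whole set $\mathcal R_{3,d}$, and we do not know whether the word ``general'' can be removed from statement 3 of Theorem \ref{th:main}.
\end{remark}

Formula (\ref{eq:H}) makes sense for any convex lattice polygon, and the signature count again matches the parameter count. Our proof uses the geometry of $\PP^2$, but we expect total reality on every toric surface.

\begin{conjecture}
Let $A$ be the set of lattice points of a convex lattice polygon, with $|A|=3n$. Let $f\in\RR^A$ be such that $H(f)$ is positive definite. Then every expression $f=\sum_{i=1}^n\lambda_i\ev_{p_i}$ with $\lambda_i\in\CC$ and $p_i\in(\CC^*)^2$ is real.
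\end{conjecture}

\section{Appendix}
Put $c_l(w,u)=\nu(l-1,l;u+w,w)$. Then $c_1(0,1)=1$, and (\ref{eq:recursion}) becomes
$$c_{l+1}(w',u')=\sum_{2u+w=l+1-2w'-u'}\binom{u+w'}{u}c_l(w,u),\qquad\nu_d=\sum_{2u+w=a}c_d(w,u).$$
Here $a=d$ if $3\mid d$, and $a=d+1$ otherwise. The table lists the nonzero values with $2u+w\leq l+1$, in the format $(w,u){:}\,c_l(w,u)$.
\begin{center}\small
\begin{tabular}{c|l|c}
$l$ & values & $\nu_l$\\ \hline
2 & $(0,0){:}1$ &\\
3 & $(1,1){:}1$ &\\
4 & $(0,1){:}1$ &\\
5 & $(1,1){:}2$,\ \ $(0,3){:}1$ & 1\\
6 & $(0,0){:}1$,\ \ $(1,1){:}4$,\ \ $(0,3){:}2$ & 2\\
7 & $(0,1){:}2$,\ \ $(2,0){:}12$,\ \ $(1,2){:}8$,\ \ $(3,1){:}1$,\ \ $(0,4){:}4$,\ \ $(2,3){:}1$ & 5\\
8 & $(0,0){:}5$,\ \ $(1,1){:}26$,\ \ $(3,0){:}20$,\ \ $(0,3){:}9$,\ \ $(2,2){:}18$,\ \ $(1,4){:}16$ & 16\\
9 & $(0,0){:}16$,\ \ $(1,1){:}90$,\ \ $(3,0){:}124$,\ \ $(0,3){:}27$,\ \ $(2,2){:}98$, & 77\\
  & $(4,1){:}5$,\ \ $(1,4){:}72$,\ \ $(3,3){:}5$ &
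\end{tabular}
\end{center}
One more step gives $\nu_{10}=c_{10}(1,5)+c_{10}(3,4)=304+16=320$. The values $\nu_5$, $\nu_7$ and $\nu_8$ agree with the known ones \cite{DS, RS}.

\end{document}
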